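\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ZPP}{\mathsf{ZPP}}

\title{Tight Approximability of Steiner Orientation and \\ Hardness of Disjoint Paths in DAGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Steiner Orientation problem, we are given an $n$-vertex graph with both directed and undirected edges, together with $k$ source--sink pairs. The goal is to orient the undirected edges so that as many sources as possible can reach their sinks. No approximation ratio of $o(k)$ was known, even for fixed parameter tractable (FPT) algorithms parameterized by $k$, while the known hardness results did not reach even a logarithmic factor.

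We show that the right ratio is $k^{1/2 \pm o(1)}$, in polynomial time and in FPT time alike. We give a deterministic polynomial time $O(\sqrt{k}\log^{3/2} k)$-approximation algorithm. Unless $\NP = \ZPP$, no polynomial time algorithm achieves a ratio of $k^{1/2-\varepsilon}$ or $n^{1-\varepsilon}$ for any $\varepsilon > 0$. Unless $\FPT = \Wone$, no FPT algorithm achieves a ratio of $\sqrt{k}/2^{(\log k)^{1/2+\rho}}$ for any $\rho > 0$.

The last bound also holds for Maximum Disjoint Paths in directed acyclic graphs, where only constant factors had been ruled out for FPT algorithms.

The algorithm resembles an idea in the agreement theorem of Dinur and Manurangsi: when a graph of pairwise relations fails to be transitive, one can grade the failures by size, exclude the large ones inside a single neighborhood, and repair the small ones.
\end{abstract}

\section{Introduction}

We study the \emph{Steiner Orientation} problem, also known as Maximum Mixed Graph Orientation. The input is a \emph{mixed graph} $G$, which has both arcs and undirected edges, and pairs of vertices $(s_1,t_1), \dots, (s_k,t_k)$. An \emph{orientation} turns every undirected edge into an arc, and it \emph{satisfies} the pair $(s_j,t_j)$ if the resulting digraph has a path from $s_j$ to $t_j$. The goal is to satisfy as many pairs as possible. We write $\val(G)$ for the optimum and $n$ for the number of vertices. A pair is \emph{feasible} if some orientation satisfies it. Infeasible pairs are easy to detect and can be discarded.

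The problem goes back to Arkin and Hassin~\cite{AH02}, who showed that it is $\NP$-complete to decide whether all pairs can be satisfied. The maximization version arises in the study of protein networks, where only some interactions have a known direction~\cite{MBZS08,ESDSS13}. When every edge is undirected, it has a logarithmic, and even a slightly sublogarithmic, approximation~\cite{MBZS08,GSS10}. Mixed graphs are much less understood. Elberfeld et al.~\cite{ESDSS13} gave the first sublinear ratio, and Gamzu and Medina~\cite{GM16} improved it to $\tilde{O}((nk)^{1/3})$. In terms of $k$ alone, nothing better than the trivial $O(k)$ was known; see~\cite{Wlo20}. Our main result lowers this to roughly $\sqrt{k}$.

\begin{theorem}[Main Theorem] \label{thm:alg}
There is a deterministic polynomial time algorithm that, given a mixed graph and $k \geq 2$ feasible pairs, finds an orientation satisfying $\Omega(\sqrt{k}/\log^{3/2} k)$ of them. In particular, Steiner Orientation has a polynomial time $O(\sqrt{k}\log^{3/2} k)$-approximation algorithm.
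\end{theorem}

Let us compare this with what is known about hardness. To our knowledge, $\NP$-hardness of approximation was known only for small constant factors~\cite{MBZS08,ESDSS13}. W{\l}odarczyk~\cite{Wlo20} ruled out ratios of the form $(\log n)^{o(1)}$ in polynomial time, assuming that $\Wone$ has no randomized FPT algorithms. This left open whether the true ratio is polylogarithmic or polynomial. We show that it is polynomial, and that the exponent in Theorem~\ref{thm:alg} is the best possible.

\begin{theorem} \label{thm:np}
Unless $\NP = \ZPP$, for any constant $\varepsilon > 0$, no polynomial time algorithm approximates Steiner Orientation to within a factor of $\max\{k^{1/2-\varepsilon}, n^{1-\varepsilon}\}$, even on instances with $\val(G) = k$.
\end{theorem}

There are at most $n^2$ distinct pairs, so Theorems~\ref{thm:alg} and~\ref{thm:np} determine the optimal exponent of $n$ as well.

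The problem has also been studied with $k$ as a parameter. It can be solved in time $n^{O(k)}$~\cite{CKN13} and it is $\Wone$-hard~\cite{PW18}. One may therefore hope for a good approximation in time $g(k) \cdot n^{O(1)}$, that is, by a \emph{fixed parameter tractable (FPT)} algorithm. Chitnis, Feldmann and Such\'y~\cite{CFS19} ruled out an FPT approximation scheme under Gap-ETH, and W{\l}odarczyk~\cite{Wlo20} ruled out ratios of the form $(\log k)^{o(1)}$ under $\FPT \neq \Wone$. Under the latter assumption, we show that FPT time gives no polynomial advantage over Theorem~\ref{thm:alg}.

\begin{theorem} \label{thm:fpt}
Assume $\FPT \neq \Wone$. For any constant $0 < \rho < 1/2$ and any computable function $g$, no algorithm running in time $g(k) \cdot n^{O(1)}$ can distinguish the following two cases of Steiner Orientation:
\begin{itemize}
\item (Completeness) $\val(G) = k$.
\item (Soundness) $\val(G) < \sqrt{k} \cdot 2^{(\log k)^{1/2+\rho}}$.
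\end{itemize}
\end{theorem}

None of our results assumes ETH or Gap-ETH, so they are unaffected by the recently reported subexponential algorithms for 3-SAT (see~\cite{Mol26} for an account).

\paragraph{Disjoint Paths in DAGs.} In \emph{Maximum Disjoint Paths}, we are given a digraph and $k$ pairs, and we wish to connect as many pairs as possible by disjoint paths. On directed acyclic graphs (DAGs), the problem can be solved in time $n^{O(k)}$~\cite{FHW80} and is $\Wone$-hard~\cite{Sli10}. Strong inapproximability is known in polynomial time~\cite{CLN14}, but that result does not apply to FPT algorithms. For these, the best lower bound that we know of is due to W{\l}odarczyk~\cite{Wlo24}, who ruled out every constant factor. Our reduction gives a polynomial factor.

\begin{theorem} \label{thm:dp}
Theorem~\ref{thm:fpt} also holds for Maximum Disjoint Paths in DAGs, for both vertex-disjoint and arc-disjoint paths, where $\val$ denotes the largest number of pairs that can be connected.
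\end{theorem}

\subsubsection*{Agreement among paths}

Steiner Orientation can be read as an agreement problem. A path for a pair is a local function that prescribes directions for some of the edges, and we seek a global function that coincides with many local ones. Raz and Safra~\cite{RS97} analyzed such a problem by showing that its consistency graph is nearly transitive. Dinur and Manurangsi~\cite{DM18} met a setting where transitivity is false, and recovered it by using two levels of consistency. They showed that a pair which is \emph{far} from consistent has few common neighbors. As a result, some neighborhood contains few far pairs, and the small disagreements inside it can be repaired by a majority vote.

Our argument has a similar shape, although we do not use their theorem. Our graph records which paths meet, and the distance between two meetings is measured in a topological order. We find one path among whose neighbors no far pair crosses in a harmful way, and we repair the near pairs by merging them. The main difficulty is that the threshold between near and far cannot be fixed in advance. It has to be read off from the instance.

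\paragraph{Other ingredients.} Contracting cycles and routing many pairs through one vertex are standard tools for this problem~\cite{CKN13,ESDSS13,GM16}, and our treatment of trees follows~\cite{MBZS08}. Our hardness proofs arrange copies of an exact instance in layers, as W{\l}odarczyk does~\cite{Wlo20}. We wire the layers using points on a sphere, an idea of Behrend~\cite{Beh46} that Hesse~\cite{Hes03} used to build DAGs with unique paths; see also~\cite{CGKT07} for unique paths in hardness of routing. As in~\cite{DM18}, the gap comes from a disperser property of random subsets whose number does not depend on the size of the hard instance. Splitting each block of a set system at random is also familiar from Ramsey constructions~\cite{DR11,MV24}.

\paragraph{Organization of the Paper.} Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} fixes notation and states the combinatorial design behind our reductions. Section~\ref{sec:routing} proves our main routing theorem, from which Section~\ref{sec:alg} derives Theorem~\ref{thm:alg}. The hardness results are proved in Sections~\ref{sec:hard} and~\ref{sec:dp}. Section~\ref{sec:conclusion} lists some open questions.

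\section{Proof Overview} \label{sec:overview}

After cycles are contracted, a mixed graph becomes a DAG whose nodes are undirected trees. Paths that share no node never conflict. Paths that all pass through one node are nearly as easy to handle. We direct everything before that node towards it and everything after it away from it, and we lose only a logarithmic factor in the tree at the node itself. This suggests the following notion.

\begin{definition}[Junction Routing]
Let $\cD$ be a DAG with pairs $(s_1,t_1), \dots, (s_k,t_k)$. A \emph{junction routing} of a set $J \subseteq [k]$ assigns to each $j \in J$ a path from $s_j$ to $t_j$ and a vertex on that path, called its \emph{hub}, so that paths with different hubs are vertex-disjoint. Its \emph{size} is $|J|$.
\end{definition}

Fix a path $P_j$ for each pair. The \emph{meeting graph} has vertex set $[k]$, with $i \neq j$ adjacent when $P_i$ and $P_j$ share a vertex. If its average degree is $d$, then it has an independent set of size $k/(d+1)$. We will show that there is also a junction routing of size about $d$. One of these two numbers is at least about $\sqrt{k}$.

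\subsection{A Simplified Proof: Unique Paths}

Suppose first that each $P_j$ is the only path from $s_j$ to $t_j$. Take a path $P_i$ with at least $d$ neighbors, and call it the \emph{host}. Each neighbor meets the host in an interval. Two neighbors $P_j$ and $P_l$ with disjoint intervals cannot meet each other. Otherwise the three paths would form a triangle, and one side of the triangle could be replaced by the other two. It now suffices to select many intervals that fall into disjoint groups, each with a common point. This costs a logarithmic factor.

\subsection{Towards General DAGs}

In general, triangles can be everywhere. For example, in a triangular grid, let $P_j$ follow row $j$ up to the diagonal and then follow column $j$. Every two paths meet, and no three share a vertex. Yet all of them can be rerouted through one corner of the grid. So a triangle is an obstacle for one path, but it is also an opportunity for another path to move.

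We make the two effects cancel. To each meeting of two paths we assign a \emph{width}, which measures the longest stretch over which one of them can profitably follow the other. We then keep the neighbors of a host whose meetings have width about $W$, and for which it is the neighbor that follows the host. The width is used twice.
\begin{itemize}
\item It is \emph{at least} about $W$, so each neighbor can travel along the host for a distance of about $W$. Hence a constant fraction of them can be sent through hubs that are about $10W$ apart.
\item It is \emph{at most} $W$, so no path leaving one hub can cross a path heading for a later hub. Such a crossing would let the host follow one of the two for much longer than $W$.
\end{itemize}
The crossings that remain are between two incoming paths or between two outgoing paths. These can be removed by merging.

\subsection{The Reduction}

For hardness, we start from an instance with $p$ pairs for which it is hard to decide whether all of them can be satisfied. We place a copy of it at every point of a layered grid with $Z$ points per layer. The new pairs are about $Z^2$ straight lines through the grid, and convexity forces each of them to stay on its line. At every point, each line is told at random which of the $p$ original pairs it must use. In the NO case, each copy fails some original pair. The satisfied lines must avoid that pair at every point, and we show that only about $Z$ lines can do so.

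\section{Preliminaries} \label{sec:prelim}

Logarithms are to base two. We write $u \reach v$ if there is a directed path, possibly of length zero, from $u$ to $v$. For a path $P$, we write $P[u,v]$ for its subpath from $u$ to $v$, and we identify $P$ with its vertex set when convenient. In a DAG, every directed walk is a path.

\subsection{Well-Behaved Lines}

Given integers $m, \beta, p \geq 2$, define
\[
L = \lceil 4pm \ln \beta \rceil, \qquad Z = ((L+1)\beta)^m, \qquad \sigma = 4p^2 Z.
\]
Let $\Theta$ be a largest subset of $\{0,\dots,\beta-1\}^m$ whose vectors all have the same Euclidean norm. A \emph{cell} is a pair $(\ell,\xi)$, where $\ell \in [L]$ is its \emph{layer} and $\xi \in \{0,\dots,(L+1)\beta-1\}^m$. Each layer has $Z$ cells. The set of \emph{lines} is $\cL = \{0,\dots,\beta-1\}^m \times \Theta$. The line $\lambda = (\xi,\theta)$ \emph{visits} the cell $\lambda_\ell = (\ell, \xi+\ell\theta)$ for each $\ell \in [L]$. A \emph{step} of $\lambda$ is an arc from $\lambda_\ell$ to $\lambda_{\ell+1}$, labeled by $\lambda$.

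A \emph{coloring} is a map $\chi: \cL \times [L] \to [p]$, and $\chi(\lambda,\ell)$ is the color of $\lambda$ at the cell $\lambda_\ell$. We call $\chi$ \emph{dispersing} if, for every set of $\sigma$ lines, there is a cell at which all $p$ colors appear among the lines of the set that visit it.

\begin{lemma} \label{lem:lines}
The following hold.
\begin{itemize}
\item (Size) $\beta^{2m-2}/m \leq |\cL| \leq \beta^{2m}$.
\item (Rigidity) For every line $\lambda$, a walk of steps from $\lambda_1$ to $\lambda_L$ uses only steps of $\lambda$.
\item (Dispersion) A uniformly random coloring is dispersing with probability at least $1/2$.
\end{itemize}
\end{lemma}

The proof is a routine count, and it is given in Appendix~\ref{app:lines}.

\section{The Main Routing Theorem} \label{sec:routing}

This section proves the following statement, which is the core of the algorithm.

\begin{theorem} \label{thm:routing}
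Let $\cD$ be a DAG with $\nu$ vertices, and let $M = \lceil \log \nu \rceil + 1$. For each $j \in [k]$, let $P_j$ be a path from $s_j$ to $t_j$. If the meeting graph of these paths has average degree $d$, then a junction routing of size at least $d/(120M^2)$ can be found in polynomial time.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We define widths, and use them to choose a host and a scale (Section~\ref{sec:width}).
\item We send many neighbors of the host through well-spaced hubs, and show that their incoming and outgoing parts meet only on the host (Section~\ref{sec:far}).
\item We remove the remaining crossings by merging (Section~\ref{sec:merge}).
\end{enumerate}
We may assume that $d > 0$. Throughout, $\tau$ numbers the vertices of $\cD$ from $1$ to $\nu$ in a topological order. We call $\tau(v)$ the \emph{time} of $v$.

\subsection{Detours and Widths} \label{sec:width}

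For each edge $e = \{i,j\}$ of the meeting graph, fix a vertex $z_e \in P_i \cap P_j$.

\begin{definition}[Detour and Width]
Let $e = \{i,j\}$ and $z = z_e$. A \emph{detour of $j$ along $i$} is a pair of vertices $(x,y)$ with $x \in P_i$ and $y \in P_j$ such that
\begin{itemize}
\item either $z \reach x \reach y$ or $y \reach x \reach z$, and
\item $|\tau(x)-\tau(z)| \geq |\tau(y)-\tau(z)|/3$.
\end{itemize}
Its \emph{span} is $|\tau(y)-\tau(z)|+1$. The \emph{width} $w(e)$ is the largest span of a detour of $j$ along $i$ or of $i$ along $j$.
\end{definition}

The pair $(z,z)$ is always a detour, so $1 \leq w(e) \leq \nu$. A detour of $j$ along $i$ yields a new path from $s_j$ to $t_j$. If $z \reach x \reach y$, this path consists of $P_j[s_j,z]$, then $P_i[z,x]$, then any path from $x$ to $y$, and then $P_j[y,t_j]$. If $y \reach x \reach z$, it consists of $P_j[s_j,y]$, then any path from $y$ to $x$, then $P_i[x,z]$, and then $P_j[z,t_j]$.

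\begin{lemma} \label{lem:host}
In polynomial time, one can find an index $i$, an integer $W \geq 1$, a set $S$ of at least $d/(2M)$ neighbors of $i$, and a path $Q_j$ from $s_j$ to $t_j$ for each $j \in S$, with the following properties. Write $z_j = z_{\{i,j\}}$.
\begin{enumerate}
\item[(a)] $w(\{i,j\}) \leq W$.
\item[(b)] Every $v \in Q_j$ with $|\tau(v)-\tau(z_j)| \geq W$ lies on $P_j$.
\item[(c)] $Q_j$ contains a subpath of $P_i$ with $z_j$ as an endpoint. The interval $T_j$ of integers from the time of its first vertex to the time of its last vertex satisfies $W/6 < |T_j| \leq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each edge $e$, fix a detour of span $w(e)$. If it is a detour of $j$ along $i$, give $e$ the label $(i,W)$, where $W$ is the power of two with $W/2 < w(e) \leq W$. There are $kd/2$ edges and at most $kM$ labels. So some label $(i,W)$ is given to at least $d/(2M)$ edges. Let $S$ consist of their endpoints other than $i$, and let $Q_j$ be the path obtained from the fixed detour $(x,y)$ of $\{i,j\}$.

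Property (a) holds by the choice of $W$. The path $Q_j$ differs from $P_j$ only between $z_j$ and $y$, and $|\tau(y)-\tau(z_j)| < W$. This gives (b). For (c), take the subpath of $P_i$ between $z_j$ and $x$, and write $w = w(\{i,j\})$. Then $|T_j| = |\tau(x)-\tau(z_j)|+1$. This is at most $w \leq W$, and at least $(w-1)/3+1 > W/6$.
\end{proof}

\subsection{Far Neighbors Do Not Cross} \label{sec:far}

The next lemma resembles the two-level transitivity property of~\cite{DM18}.

\begin{lemma} \label{lem:far}
In the setting of Lemma~\ref{lem:host}, one can find in polynomial time a set $S' \subseteq S$ with $|S'| \geq |S|/60$, and a vertex $h_j \in Q_j \cap P_i$ for each $j \in S'$, such that the vertex sets
\[
X = \bigcup_{j \in S'} Q_j[s_j,h_j] \qquad \text{and} \qquad Y = \bigcup_{j \in S'} Q_j[h_j,t_j]
\]
satisfy $X \cap Y \subseteq P_i$.
\end{lemma}

\begin{proof}
Each interval $T_j$ contains more than $W/6$ distinct residues modulo $10W$. Hence some residue appears in at least $|S|/60$ of the intervals. Let $S'$ be the set of their indices, and let $r_j$ be the integer in $T_j$ with this residue.

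Let $h_j$ be the first vertex of $P_i$ whose time is at least $r_j$. It lies on the subpath from property (c), so $h_j \in Q_j$ and $\tau(h_j) \in T_j$. Therefore
\begin{equation} \label{eq:close}
|\tau(h_j)-\tau(z_j)| < W \qquad \text{and} \qquad r_j \leq \tau(h_j) < r_j+W.
\end{equation}
If $r_j = r_l$, then $h_j = h_l$. Otherwise $|\tau(h_j)-\tau(h_l)| > 9W$.

Consider a vertex $q \in Q_j[h_j,t_j] \cap Q_l[s_l,h_l]$, where $j,l \in S'$. We have $h_j \reach q \reach h_l$. If $h_j = h_l$, then $q$ is this vertex, which lies on $P_i$. Suppose instead that $h_j \neq h_l$, and let $T = \tau(h_l)-\tau(h_j) > 9W$. At least one of the following two cases occurs, and we show that each is impossible.

\textbf{Case 1: $\tau(h_l)-\tau(q) \geq T/2$.} By~\eqref{eq:close}, $\tau(z_l)-\tau(q) > T/2-W > W$. So $q \in P_l$ by property (b), and $q$ precedes $z_l$ on $P_l$. Thus $h_j \reach q \reach z_l$, where $h_j \in P_i$ and $q \in P_l$. Since $T > 8W$, we also have
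\[
\tau(z_l)-\tau(h_j) < T+W \leq 3(T/2-W) < 3\big(\tau(z_l)-\tau(q)\big).
\]
It follows that $(q,h_j)$ is a detour of $i$ along $l$. Its span is more than $T-W > W$, which contradicts property (a) for $l$.

\textbf{Case 2: $\tau(q)-\tau(h_j) \geq T/2$.} Now $\tau(q)-\tau(z_j) > T/2-W > W$. So $q \in P_j$ by property (b), and $z_j \reach q \reach h_l$. As before,
\[
\tau(h_l)-\tau(z_j) < T+W < 3\big(\tau(q)-\tau(z_j)\big).
\]
Thus $(q,h_l)$ is a detour of $i$ along $j$. Its span is more than $T-W > W$, which contradicts property (a) for $j$.
\end{proof}

\subsection{Merging Along the Host} \label{sec:merge}

\begin{lemma} \label{lem:merge}
Let $P$ be a path in $\cD$, and let $X$ and $Y$ be vertex sets with $X \cap Y \subseteq P$. Suppose that, for each $j$ in a set $S' \subseteq [k]$, there is a vertex $h_j \in P$, a path from $s_j$ to $h_j$ inside $X$, and a path from $h_j$ to $t_j$ inside $Y$. Then a junction routing of size at least $|S'|/M$ can be found in polynomial time.
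\end{lemma}

\begin{proof}
Fix $j \in S'$. Let $a_j$ be the first vertex of $P$ that can be reached from $s_j$ in the induced subgraph $\cD[X \cup P]$, and let $A_j$ be a path there from $s_j$ to $a_j$. Let $b_j$ be the last vertex of $P$ from which $t_j$ can be reached in $\cD[Y \cup P]$, and let $B_j$ be a path there from $b_j$ to $t_j$. The vertex $h_j$ lies weakly after $a_j$ and weakly before $b_j$. So $A_j$, the interval $I_j = P[a_j,b_j]$ and $B_j$ together form a path $R_j$ from $s_j$ to $t_j$.

By the choice of $a_j$, all other vertices of $A_j$ lie in $X \setminus P$. Likewise, all vertices of $B_j$ other than $b_j$ lie in $Y \setminus P$. In particular, $R_j \cap P = I_j$.We claim that $R_j$ and $R_l$ are disjoint whenever $I_j$ and $I_l$ are. Say that $I_j$ comes first. A common vertex would lie outside $P$. Since $X \setminus P$ and $Y \setminus P$ are disjoint, it would belong to $A_j \cap A_l$ or to $B_j \cap B_l$. In the first case $s_l$ reaches $a_j$ in $\cD[X \cup P]$, contrary to the choice of $a_l$. In the second case $b_l$ reaches $t_j$ in $\cD[Y \cup P]$, contrary to the choice of $b_j$. This proves the claim.

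It remains to select intervals. Number the vertices of $P$ as $1,2,\dots$ in order. Define the \emph{level} of $j$ to be the largest $c$ such that $I_j$ contains a multiple of $2^c$. This multiple is unique, since one of any two consecutive multiples of $2^c$ is a multiple of $2^{c+1}$. We make it the hub of $R_j$.

If two indices of level $c$ have different hubs, then a multiple of $2^{c+1}$ lies between the hubs. It belongs to neither interval, so the intervals are disjoint. Hence the paths of any one level form a junction routing. There are at most $M$ levels, and we take the one with the most paths.
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:routing}}

\begin{proof}[Proof of Theorem~\ref{thm:routing}]
Lemmas~\ref{lem:host} and~\ref{lem:far} give a set $S'$ of size at least $d/(120M)$ that satisfies the hypothesis of Lemma~\ref{lem:merge} with $P = P_i$. That lemma then gives a junction routing of size at least $d/(120M^2)$.
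\end{proof}

\section{Analysis of the Algorithm} \label{sec:alg}

We now return to mixed graphs. We first handle the tree at a hub, and then replace the input by a DAG whose size depends only on $k$.

\subsection{Orienting a Tree}

The following lemma is a variant of a result of~\cite{MBZS08}.

\begin{lemma} \label{lem:tree}
Given an undirected tree and a list of $q \geq 1$ ordered pairs of its vertices, an orientation satisfying at least $q/(4(1+\log q))$ of them can be found in polynomial time.
\end{lemma}

\begin{proof}
Choose a \emph{center}, namely a vertex whose removal leaves at most half of the sources, counted with multiplicity, in each component. Put the pairs whose tree path contains the center in class $0$. Recurse on each component with the pairs inside it, to define classes $1, 2$, and so on. There are at most $1+\log q$ classes. Take the largest.

The subtrees used for this class are vertex-disjoint. In each of them, direct every branch at the center either entirely towards the center or entirely away from it, by independent fair coins. Each pair in the class is satisfied with probability at least $1/4$. Whether it is satisfied depends on at most two coins, so the method of conditional expectations makes the choice deterministic.
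\end{proof}

\subsection{From Junction Routings to Orientations}

\begin{lemma} \label{lem:lift}
Given a mixed graph with $k$ feasible pairs, one can compute in polynomial time a DAG $\cD$ with at most $k^2+k$ vertices, $k$ pairs in $\cD$, and a path for each pair, such that the following holds. Any junction routing in $\cD$ with $q_1,\dots,q_r$ paths at its respective hubs can be turned, in polynomial time, into an orientation of the mixed graph that satisfies at least
\[
\sum_{c=1}^{r} \left\lceil \frac{q_c}{4(1+\log k)} \right\rceil
\]
pairs.
\end{lemma}

\begin{proof}
\textbf{Contracting cycles.} Call the connected components formed by the undirected edges \emph{nodes}. Let $\cD_0$ be the multidigraph that the arcs induce on the nodes. Suppose that some node contains an undirected cycle, or that $\cD_0$ has a directed cycle or a loop. In both cases we obtain a cycle of the mixed graph that can be oriented as a directed cycle; in the second case, we join consecutive arcs by undirected paths inside the nodes. Orient this cycle, contract it to a vertex, and discard the resulting loops.

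Repeat this until every node is a tree and $\cD_0$ is acyclic. All pairs stay feasible. Each contracted vertex stands for a set that has already been made strongly connected. So an orientation of the contracted graph extends to an orientation of the input that satisfies at least the same pairs. We work with the contracted graph from now on.

\textbf{Reducing the size.} Give the arcs of $\cD_0$ distinct powers of two as lengths, so that shortest paths are unique. Let $P_j$ be the shortest path from the node of $s_j$ to the node of $t_j$, and delete everything that is not on one of these paths. Any two of the paths that meet share exactly one subpath.

Mark the endpoints of the $k$ paths and of their shared subpaths. At most $2k+k(k-1) = k^2+k$ nodes are marked. All paths through an unmarked node enter it by the same arc and leave it by the same arc, so it has in-degree and out-degree one. Let $\cD$ be obtained by suppressing the unmarked nodes. Since vertex-disjoint paths remain so when arcs are subdivided, a junction routing in $\cD$ gives one in $\cD_0$ with the same hubs.

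\textbf{Orienting.} Paths with different hubs use different nodes, so we may treat each hub $h$ separately. Let $U^-$ and $U^+$ be the sets of nodes that occur before $h$ and after $h$, respectively, on its paths. These sets are disjoint because $\cD_0$ is acyclic.

For each node in $U^-$, select one arc that leaves it on one of these paths, and orient its tree towards the tail of that arc. For each node in $U^+$, select one arc that enters it on one of these paths, and orient its tree away from the head of that arc. By acyclicity, following the selected arcs forwards from $U^-$, or backwards from $U^+$, leads to $h$. Hence, for each pair $j$ with hub $h$, the tree $h$ has vertices $s'_j$ and $t'_j$ such that $s_j \reach s'_j$ and $t'_j \reach t_j$. Orient this tree by applying Lemma~\ref{lem:tree} to the pairs $(s'_j,t'_j)$.
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:alg}}

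\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Lemma~\ref{lem:lift}, and let $d$ be the average degree of the meeting graph of the resulting paths.

Suppose that $d \leq \sqrt{k}\log^{3/2} k$. The greedy algorithm for Tur\'an's theorem finds at least $k/(d+1)$ vertex-disjoint paths. They form a junction routing with one path per hub, so Lemma~\ref{lem:lift} satisfies at least $k/(d+1) = \Omega(\sqrt{k}/\log^{3/2} k)$ pairs.

Otherwise, apply Theorem~\ref{thm:routing}. Here $M = O(\log k)$, so we obtain a junction routing of size $\Omega(d/\log^2 k)$. Lemma~\ref{lem:lift} then satisfies $\Omega(d/\log^3 k) = \Omega(\sqrt{k}/\log^{3/2} k)$ pairs.
\end{proof}

\section{Proof of Inapproximability Results of Steiner Orientation} \label{sec:hard}

We reduce from the exact problem: given a mixed graph $H$ and pairs $(u_1,v_1), \dots, (u_p,v_p)$, decide whether $\val(H) = p$. This problem is $\NP$-complete~\cite{AH02}, and it is $\Wone$-hard when parameterized by $p$~\cite{PW18}. By repeating pairs, we may assume that $p \geq 2$ is a power of two.

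\begin{definition}[The Reduction] \label{def:red}
Fix $m,\beta \geq 2$ and a coloring $\chi$ as in Section~\ref{sec:prelim}. The instance $G_{H,\chi}$ is defined as follows.
\begin{itemize}
\item There is one copy of $H$ for each cell.
\item For $\lambda \in \cL$ and $\ell \in [L]$, let $\mathrm{in}(\lambda,\ell)$ and $\mathrm{out}(\lambda,\ell)$ be the vertices $u_{\chi(\lambda,\ell)}$ and $v_{\chi(\lambda,\ell)}$ in the copy at $\lambda_\ell$. For each $\ell < L$, add an arc from $\mathrm{out}(\lambda,\ell)$ to $\mathrm{in}(\lambda,\ell+1)$.
\item Each line $\lambda$ gives one pair, $(\mathrm{in}(\lambda,1), \mathrm{out}(\lambda,L))$. Thus $k = |\cL|$.
\end{itemize}
\end{definition}

\begin{lemma} \label{lem:gap}
If $\val(H) = p$, then $\val(G_{H,\chi}) = k$ for every coloring $\chi$. If $\val(H) < p$ and $\chi$ is dispersing, then $\val(G_{H,\chi}) < \sigma$.
\end{lemma}

\begin{proof}
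The arcs between copies correspond to the steps of the lines. By rigidity, a path for the pair of $\lambda$ moves between copies only along the arcs added for $\lambda$. Hence an orientation satisfies this pair if and only if, for every $\ell$, the copy at $\lambda_\ell$ satisfies pair number $\chi(\lambda,\ell)$ of $H$.

If $\val(H) = p$, use an optimal orientation of $H$ in every copy. Conversely, suppose that $\chi$ is dispersing and that some orientation satisfies the pairs of $\sigma$ lines. These lines show all $p$ colors at some cell. The copy at that cell then satisfies all $p$ pairs of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We may assume that $\varepsilon < 1/2$. Fix an integer $m > 9/\varepsilon$. Let $N = \max\{|V(H)|,p\}$, which we may assume to be large compared to $m$, and set $\beta = N^m$. Then $L = \lceil 4pm^2 \ln N \rceil < N^2$, so $Z \leq N^{2m}\beta^m = \beta^{m+2}$. The instance $G_{H,\chi}$ therefore satisfies
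\[
n = LZ\,|V(H)| \leq \beta^{m+3}, \qquad \sigma \leq \beta^{m+3}, \qquad \beta^{2m-3} \leq k \leq \beta^{2m}.
\]
In particular, it has size polynomial in $N$, and
\[
k/\sigma \;\geq\; \beta^{m-6} \;\geq\; \max\{k^{1/2-3/m},\, n^{1-9/m}\} \;\geq\; \max\{k^{1/2-\varepsilon},\, n^{1-\varepsilon}\}.
\]

Suppose that an algorithm achieves this last ratio whenever all pairs can be satisfied. Choose $\chi$ uniformly at random, run the algorithm on $G_{H,\chi}$, and accept if it returns an orientation satisfying at least $\sigma$ pairs. By Lemmas~\ref{lem:lines} and~\ref{lem:gap}, we always accept when $\val(H) = p$, and we reject with probability at least $1/2$ otherwise. Thus $\NP \subseteq \mathsf{coRP}$, which implies $\NP = \ZPP$.
\end{proof}

In the parameterized setting, the dimension $m$ may grow with $p$, and a dispersing coloring can be found by brute force.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
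Let $m = \max\{p,m_0\}$, where $m_0$ is a sufficiently large constant depending on $\rho$, and let $\beta = 2^m$. Then $L \leq 4m^3$, so $\sigma \leq 2^{m^2+O(m\log m)}$. By Lemma~\ref{lem:lines},
\[
2^{2m^2-2m}/m \;\leq\; k \;\leq\; 2^{2m^2}.
\]
Hence $\log k \geq m^2$, and
\[
\sigma \;\leq\; \sqrt{k} \cdot 2^{O(m\log m)} \;\leq\; \sqrt{k} \cdot 2^{m^{1+2\rho}} \;\leq\; \sqrt{k} \cdot 2^{(\log k)^{1/2+\rho}}.
\]

The cells and lines depend only on $p$ and $\rho$. So exhaustive search finds a dispersing coloring $\chi$ in time bounded by a computable function of $p$. The map from $H$ to $G_{H,\chi}$ is therefore a deterministic FPT reduction, and Lemma~\ref{lem:gap} shows that it has the required gap.
\end{proof}

\section{Inapproximability of Disjoint Paths in DAGs} \label{sec:dp}

Lines of the same color can no longer share a route, so we need a gadget with room for all of them. We reduce from \emph{Grid Tiling with $\leq$}. Its input consists of integers $\kappa$ and $N$, and sets $S_{a,b} \subseteq [N] \times [N]$ for $a,b \in [\kappa]$. A \emph{solution} is a choice of $(x_{a,b},y_{a,b}) \in S_{a,b}$ for all $a,b$, such that $x_{a,b}$ is nondecreasing in $b$ and $y_{a,b}$ is nondecreasing in $a$. Deciding whether a solution exists is $\Wone$-hard when parameterized by $\kappa$~\cite{MS14}; see also~\cite[Chapter~14]{CFK15}. The gadget below is similar to one used by Chitnis~\cite{Chi21}.

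\begin{lemma} \label{lem:gadget}
Given an instance of Grid Tiling with $\leq$ and a finite set $U$ whose elements have colors in $[2\kappa]$, one can build in polynomial time a DAG with an entry vertex and an exit vertex for each element of $U$, such that the following hold.
\begin{itemize}
\item (Completeness) If the instance has a solution, then all elements of $U$ can be connected from entry to exit by vertex-disjoint paths.
\item (Soundness) If some subset of $U$ that contains every color can be connected in this way, then the instance has a solution.
\end{itemize}
\end{lemma}

\begin{proof}
For $a,b \in [\kappa]$, call an element \emph{horizontal of type $a$} if its color is $a$, and \emph{vertical of type $b$} if its color is $\kappa+b$.

Take a rectangular grid whose arcs point right and up. From bottom to top, it has one \emph{band} of $N$ rows for each horizontal element, in nondecreasing order of type. The rows of each band are numbered $1,\dots,N$ from the bottom. There is also a \emph{spare} row at the bottom of the grid and one above each band. The columns are arranged in the same way, from left to right, using the vertical elements.

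Consider the point in row $x$ of a band of type $a$ and column $y$ of a band of type $b$. We \emph{double} it if $(x,y) \in S_{a,b}$. A doubled point is represented by two vertices, and every other point by one. Each arc of the grid joins all vertices of its tail to all vertices of its head. For a horizontal element, add an entry with arcs to the leftmost points of its band, and an exit with arcs from the rightmost points. For a vertical element, do the same with the lowest and highest points of its band.

\emph{Completeness.} A horizontal element of type $a$ crosses each vertical band of type $b$ along row $x_{a,b}$ of its own band, and moves up only in spare columns. This is possible because $x_{a,b}$ is nondecreasing in $b$. Likewise, a vertical element of type $b$ crosses each horizontal band of type $a$ along column $y_{a,b}$, and moves right only in spare rows. Every path stays in its own band. A horizontal path and a vertical path share exactly one point, which is doubled, so they can use different vertices there.

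\emph{Soundness.} Keep one path of each color. Since all arcs point right or up, each path stays in its own band. The horizontal path of type $a$ joins the left and right sides of the grid, and the vertical path of type $b$ joins the bottom and the top. So they share a point. It lies in both bands, and it must be doubled. Let $(x_{a,b},y_{a,b}) \in S_{a,b}$ be its row and column numbers within the bands.

The horizontal path of type $a$ visits its $\kappa$ chosen points in increasing order of $b$, so $x_{a,b}$ is nondecreasing in $b$. In the same way, $y_{a,b}$ is nondecreasing in $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Set $p = 2\kappa$, and choose $m$, $\beta$ and a dispersing coloring $\chi$ as in the proof of Theorem~\ref{thm:fpt}. At each cell, place the gadget of Lemma~\ref{lem:gadget} for the set of lines visiting that cell, with their colors there. Let $\mathrm{in}(\lambda,\ell)$ and $\mathrm{out}(\lambda,\ell)$ be the entry and exit of $\lambda$ at $\lambda_\ell$. Add arcs and pairs as in Definition~\ref{def:red}. The result is a DAG, and it is built in FPT time.

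If the tiling instance has a solution, then completeness of the gadgets gives vertex-disjoint paths for all $k$ pairs. Conversely, suppose that $\sigma$ pairs have vertex-disjoint paths. By rigidity, the path of each line runs from that line's entry to its exit in every cell that the line visits. At some cell these lines show all $p$ colors, so the tiling instance has a solution. The bound on $\sigma$ is the same as before.

For arc-disjoint paths, split each vertex into two vertices joined by an arc. The first half receives the incoming arcs and any source, and the second half keeps the outgoing arcs and any sink. Arc-disjoint paths in the new DAG correspond exactly to vertex-disjoint paths in the old one.
\end{proof}

\section{Conclusion and Discussions} \label{sec:conclusion}

We have shown that the best approximation ratio for Steiner Orientation is $k^{1/2 \pm o(1)}$, both in polynomial time and in FPT time. The algorithm compares its output only with the number of feasible pairs, and this absolute guarantee is itself nearly optimal. Indeed, let $H$ be a single undirected edge with two opposite pairs. Letting $m$ grow in the proof of Theorem~\ref{thm:fpt} gives instances in which all $k$ pairs are feasible but only $k^{1/2+o(1)}$ can be satisfied. It would be interesting to determine the lower order term.

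The reduction in Theorem~\ref{thm:np} is randomized. An explicit dispersing coloring with comparable parameters would give the same result under $\mathsf{P} \neq \NP$.

For Maximum Disjoint Paths in DAGs we have only a lower bound, since our algorithm depends on merging paths. Is there an FPT approximation with ratio $k^{1/2+o(1)}$, or is the trivial ratio of $k$ close to the truth?

\appendix

\section{Constructing Well-Behaved Lines} \label{app:lines}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
\textbf{Size.} The squared norm takes at most $m\beta^2$ values on $\{0,\dots,\beta-1\}^m$. Hence $\beta^{m-2}/m \leq |\Theta| \leq \beta^m$, and $|\cL| = \beta^m|\Theta|$.

\textbf{Rigidity.} Let $\lambda = (\xi,\theta)$. A walk from $\lambda_1$ to $\lambda_L$ has $L-1$ steps, whose directions $\theta_1,\dots,\theta_{L-1} \in \Theta$ sum to $(L-1)\theta$. All these vectors have the same norm as $\theta$, so
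\[
\sum_{\ell=1}^{L-1} \|\theta_\ell-\theta\|^2 \;=\; 2(L-1)\|\theta\|^2 - 2\Big\langle \sum_{\ell=1}^{L-1} \theta_\ell,\, \theta \Big\rangle \;=\; 0.
\]
Every step therefore has direction $\theta$, and the walk visits $\lambda_1,\dots,\lambda_L$. A line is determined by its direction and one cell that it visits, so every step belongs to $\lambda$.

\textbf{Dispersion.} If $\chi$ is not dispersing, then there are a set $S$ of $\sigma$ lines and a map $f$ from the cells to $[p]$ such that $\chi(\lambda,\ell) \neq f(\lambda_\ell)$ for all $\lambda \in S$ and $\ell \in [L]$. For fixed $S$ and $f$, this event has probability $(1-1/p)^{\sigma L} \leq e^{-\sigma L/p}$.

Since $\ln|\cL| \leq 2m\ln\beta \leq L/(2p)$, there are at most $e^{\sigma L/(2p)}$ choices of $S$. There are $p^{ZL} \leq e^{pZL} = e^{\sigma L/(4p)}$ choices of $f$. By the union bound, $\chi$ fails to be dispersing with probability at most $e^{-\sigma L/(4p)} < 1/2$.
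\end{proof}

\end{document}
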